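# Polynomial-Cost Time-Rescaled Preparation of GHZ States in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-rescaling (TR) compresses a quantum protocol by a factor $a$ at the price of proportionally stronger control fields. It is therefore scalable only if the required $a$ grows at most polynomially with the number of spins $N$. For Greenberger–Horne–Zeilinger (GHZ) states, TR has so far been tested numerically on small integrable rings. We prove that a polynomial $a$ suffices for Ising ferromagnets on periodic lattices of any dimension, on expander graphs, and with power-law couplings. The protocol uses two global controls and one fixed schedule. The central result is an inverse-polynomial lower bound on the gap in the spin-flip-symmetric sector. It needs no longitudinal field and holds at every transverse field, including the critical one.

Quantum annealing prepares entangled states with a few global controls and no individual addressing [1]. Its weakness is the long time needed to cross a phase transition. Shortcuts to adiabaticity reduce this time [2], but exact counterdiabatic driving through a critical point requires long-range multispin terms [3].

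The TR method [4] needs no new terms. De Almeida Filho, França and Bernardo [5] recently applied it to Ising chains and rings. They found numerically that it enlarges the GHZ states attainable in a fixed time, and proposed it as a scalable strategy. However, TR inherits the fidelity of its reference protocol. If that protocol needs exponential time, TR needs exponentially strong fields.

Existing results exclude this possibility only in special cases. The uniform ring maps to free fermions, which gives polynomial annealing times [6] and exact alternating-pulse protocols [7]. For general graphs, the classic gap bounds are exponentially small in $N$ [8]. The recent Lee–Yang gap theorems [9,10] give a gap of at least $2\mu$ in a longitudinal field $\mu$, which covers the biased chain of Ref. [5]. They do not cover GHZ preparation, which requires $\mu=0$ to preserve the spin-flip symmetry.

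In this work, we treat $\mu=0$ without assuming integrability or any critical scaling. To our knowledge, this is the first proof that uniform annealing of a nearest-neighbor Ising ferromagnet prepares a GHZ state in polynomial time in two or more dimensions. All derivations are given in the Supplemental Material (SM).

*Time-rescaling framework.—* We set $\hbar=1$. A reference Hamiltonian $H(t)$ of duration $t_f=a\tau$, with $a\ge1$, is replaced by [4]

$$\mathcal H(t)=\dot f(t)H[f(t)],\qquad f(t)=at-\frac{(a-1)\tau}{2\pi}\sin\frac{2\pi t}{\tau}.\tag{1}$$

The reference final state is then reached at time $\tau$. Since $1\le\dot f\le2a-1$, the parameter $a$ measures the required control strength.

*Ising ferromagnets on general graphs.—* For $N\ge2$ spins, consider

$$H_\Gamma=-\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_i\sigma_i^x,\qquad J_{ij}\ge0.\tag{2}$$

We assume that the coupling graph is connected. We choose the energy unit so that the bonds with $J_{ij}\ge1$, called *links*, already connect all spins.

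Two numbers describe the graph. The first is the weighted coordination number $z=\max_i\sum_jJ_{ij}$. The second is the diameter modulo symmetry, $\rho$. It is the smallest integer such that, for all $i$ and $j$, some permutation preserving the couplings brings $i$ within $\rho$ links of $j$.

The parity $\prod_i\sigma_i^x$ is conserved, and the ground state is even. Let $\Delta$ be the gap within the even sector.

**Theorem 1.** For every $\Gamma\ge0$,

$$\Delta\ \ge\ \gamma\equiv10^{-13}\,z^{-7}\,(5z)^{-32\rho}\,N^{-47}.\tag{3}$$

This bound is inverse-polynomial in $N$ in three broad classes:

1. **Lattices of any dimension with periodic boundary conditions and fixed periodic finite-range couplings.** Here $\rho$ is less than the number of sites in a unit cell. For uniform square, triangular and cubic lattices, $\rho=0$.
2. **Graphs with bounded $z$ and link diameter $O(\ln N)$.** These include expanders and typical random regular graphs of degree at least three. The couplings may be disordered.
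3. **All-to-all couplings whose largest and smallest values differ by a polynomial factor.** These include power-law interactions in open arrays. Here $\rho\le1$ and $z$ is polynomial.

Equation (3) says that $\ln(1/\Delta)\le O(\ln N+(\rho+1)\ln 2z)$. Neither term can be dropped. The critical ring has $\rho=0$ and $\Delta=8\sin(\pi/2N)$, while the SM gives inhomogeneous chains with $\Delta\le z^{-c\rho}$ for a constant $c>0$.

Theorem 1 follows from a bound that makes no reference to symmetry. Let $\psi_0$ be the ground state, $\psi_1$ the lowest odd state, and $b=\min_i|\langle\psi_1|\sigma_i^z|\psi_0\rangle|$. For $0<\Gamma\le2z$,

$$\Delta\ \ge\ 10^{-13}\,z^{-7}N^{-31}\,b^{32}.\tag{4}$$

Thus, for polynomial $z$, the gap can be superpolynomially small only if the lowest odd excitation almost vanishes at some site. The exponentially small first-order gaps of homogeneous multispin ferromagnets [11] cannot occur with pair couplings.

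*GHZ state preparation.—* We use the schedule of Ref. [5] on the general graph:

$$H(t)=-[1-\lambda(t)]\,h\sum_i\sigma_i^x-\lambda(t)\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z,\qquad \lambda(t)=\sin^2\!\Big[\frac\pi2\sin^2\frac{\pi t}{2t_f}\Big].\tag{5}$$

Here $h>0$, and the initial state $|+\rangle$ has all spins along $+x$. The even ground state at $\lambda=1$ is the GHZ state $(|{\uparrow\cdots\uparrow}\rangle+|{\downarrow\cdots\downarrow}\rangle)/\sqrt2$. Let $\mathcal F$ be its squared overlap with the final state.

**Theorem 2.** For every $\tau>0$ and $a\ge1$, the time-rescaled protocol satisfies

$$\sqrt{1-\mathcal F}\ \le\ \frac{63\,N^2(h+2z)^5}{h^3\gamma^3\,a\tau}.\tag{6}$$

In all three classes, any target fidelity below one is therefore reached at fixed $\tau$ and $h$ with polynomial $a$. The schedule uses no spectral information, not even the location of the critical point.

*Quantum speed limit.—* The Mandelstam–Tamm bound does not limit $a$ from above [5], but locality limits it from below. Consider a finite-range lattice of dimension $d$. Parity keeps $\langle\sigma_i^z\rangle=0$, while $\mathcal F\ge3/4$ forces $\langle\sigma_i^z\sigma_j^z\rangle\ge1/2$ for all pairs. Creating such correlations from a product state takes a time at least proportional to the distance [12]. Hence $a\tau\ge cN^{1/d}$ for large $N$.

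Together with Eq. (6), this places the required $a\tau$ on periodic lattices between two positive powers of $N$. The weak size dependence seen at fixed $a$ for small systems cannot persist in GHZ preparation, but a polynomial increase of $a$ always compensates for it.

*Discussion.—* We have shown that time-rescaled GHZ preparation has polynomial cost well beyond the integrable ring. The exponents are large: Eq. (6) guarantees high fidelity on periodic lattices only for $a\tau$ of order $N^{143}$. The result establishes scalability and is not an estimate for experiments. For short-range lattices with open boundaries, $\rho$ is large, and Eq. (4) only reduces the question to a lower bound on $b$.

The proof builds on work on classical Ising models. Lebowitz [13] showed that agreement of bond energies in two states forces agreement of even correlations. Random currents were later used to prove such agreement in infinite volume [14]. The fluctuation argument in Sec. IV goes back to Aizenman, Kesten and Newman [15], and was applied to double currents in Refs. [16,17]. We add a covariance inequality valid on every finite graph, Eq. (S7), and a conversion of boundary insensitivity into an even-sector gap, Eq. (S5).

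---

# Supplemental Material

Sections I–V prove Theorem 1, Sec. VI proves Theorem 2, and Sec. VII shows that the dependence on $\rho$ is necessary. In Secs. I–V, $t$ is imaginary time and $H=H_\Gamma$ with $\Gamma>0$. The case $\Gamma=0$ follows by continuity.

## I. Imaginary-Time Representation

Set $|B_0\rangle=|+\rangle$ and $|B_1\rangle=|{\uparrow\cdots\uparrow}\rangle$. For $0<t<\beta$ and $\kappa=0,1$, define

$$\langle O\rangle^\kappa_t=\frac{\langle B_\kappa|e^{-(\beta-t)H}Oe^{-tH}|B_\kappa\rangle}{\langle B_\kappa|e^{-\beta H}|B_\kappa\rangle},\qquad G^\kappa_{ij}=\langle\sigma^z_i\sigma^z_j\rangle^\kappa_t .$$

With $\delta=\beta/M$, the transfer matrix

$$T=e^{\delta\sum_{i<j} J_{ij}\sigma_i^z\sigma_j^z}\,e^{\delta\Gamma\sum_i\sigma_i^x}$$

satisfies $T^M\to e^{-\beta H}$. It defines a classical ferromagnet with spins $s=\pm1$ on layers $0,\dots,M$. Layers $1,\dots,M$ carry horizontal couplings $\delta J_{ij}$. Consecutive layers are joined by vertical couplings $K$, with $e^{-2K}=\tanh\delta\Gamma$.

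The cases $\kappa=0$ and $\kappa=1$ are the limits $M\to\infty$ with free and plus boundary conditions on layers $0$ and $M$. Ground-state correlations arise as $\beta\to\infty$. Classical inequalities pass to both limits. Writing $s_A=\prod_{x\in A}s_x$, we use the following [18,19].

- **Griffiths.** $\langle s_As_B\rangle\ge\langle s_A\rangle\langle s_B\rangle$ and $\langle s_A\rangle\ge0$. In particular, correlations increase with the couplings.
- **Fortuin–Kasteleyn–Ginibre (FKG).** Increasing functions of the spins are positively correlated, and their means increase with the boundary spins.
- **Ginibre.** For independent $s$ and $s'$ with plus and free boundary conditions, $\langle(s_A-s'_A)(s_B+s'_B)\rangle\ge0$.
- **Simon.** In zero field, $\langle s_xs_y\rangle\le\sum_{u\in S}\langle s_xs_u\rangle\langle s_us_y\rangle$ whenever $S$ separates $x$ from $y$.

## II. The Lowest Odd State

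The ground state $\psi_0$ is unique and positive in the $\sigma^z$ basis, so it is even. In the $\sigma^x$ basis, $H$ has nonpositive off-diagonal elements and is irreducible within each parity sector. Hence $\psi_0$ and $\psi_1$ are the unique lowest states of their sectors, with positive components there. It follows that

$$b_i=\langle\psi_1|\sigma_i^z|\psi_0\rangle$$

is positive and invariant under the symmetries of the couplings. Let $E_0$ and $E_0+\epsilon$ be the energies of $\psi_0$ and $\psi_1$.

We first compare the two gaps by a standard argument [20]. Let $\psi_2$ be a real first excited even state. Regard $\Phi=\psi_2/\psi_0$ and $S=\sum_i\sigma_i^z$ as functions of the $\sigma^z$ configuration. For large $c$, both $cS\pm\Phi$ are increasing and have zero mean. Apply FKG to $cS+\Phi$ at time $0$ and $cS-\Phi$ at time $t$. The cross terms vanish by parity, leaving $e^{-\Delta t}\le c^2N^2e^{-\epsilon t}$ for all $t$. Therefore

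$$\Delta\ge\epsilon.\tag{S1}$$

For strong fields, we use the identity

$$[H,[H,\sigma_i^z]]=4\Gamma^2\sigma_i^z-4\Gamma\sum_jJ_{ij}\sigma_i^x\sigma_j^z .$$

Positivity in the $\sigma^x$ basis gives $\langle\psi_1|\sigma_i^x\sigma_j^z|\psi_0\rangle\le b_j$. Taking the matrix element at a site that maximizes $b_i$ gives the mean-field estimate $\epsilon^2\ge4\Gamma(\Gamma-z)$. Hence

$$\Delta\ge\Gamma\qquad(\Gamma\ge2z).\tag{S2}$$

Next, apply Simon's inequality in the ground state to site $k$ at times $\pm t$, which are separated by the layer at time $0$. Multiplying by $e^{2\epsilon t}$ and letting $t\to\infty$ gives $b_k^2\le b_k^2\sum_ib_i^2$. Thus $\max_ib_i\ge N^{-1/2}$.

In the same way, $\langle s_xs_j\rangle\ge\langle s_xs_i\rangle\langle s_is_j\rangle$ with $x$ in the remote past gives $b_j\ge b_i\langle\psi_0|\sigma_i^z\sigma_j^z|\psi_0\rangle$. On a link, this correlation is at least its value $(1+4\Gamma^2)^{-1/2}$ for two isolated spins with unit coupling. For $\Gamma\le2z$, that value exceeds $1/(5z)$. The definition of $\rho$ now gives

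$$b=\min_ib_i\ge(5z)^{-\rho}N^{-1/2}\qquad(\Gamma\le2z).\tag{S3}$$

Finally, FKG and spin-flip symmetry give, for any end configurations $s$ and $s'$,

$$\big|\langle s'|e^{-(\beta-t)H}\sigma_i^ze^{-tH}|s\rangle\big|\le\langle\sigma_i^z\rangle^1_t\,\langle s'|e^{-\beta H}|s\rangle .$$

Multiply by $\psi_0(s')|\psi_1(s)|$ and sum. The left side is at least $b_ie^{-\epsilon t-\beta E_0}$. The right side is at most $\langle\sigma_i^z\rangle_t^1e^{-\beta E_0}$, since $\sum_s\psi_0(s)|\psi_1(s)|\le1$. By Griffiths' inequality, for all $i$ and $j$,

$$G^1_{ij}\ge\langle\sigma_i^z\rangle^1_t\langle\sigma_j^z\rangle^1_t\ge b^2e^{-2\beta\epsilon}.\tag{S4}$$

## III. Gap and Boundary Conditions

We show that, for every $0<t<\beta$,

$$e^{-\beta\Delta}\le2D,\qquad D=\sum_{i<j}\big(G^1_{ij}-G^0_{ij}\big).\tag{S5}$$

We work at finite $M$, with $D$ evaluated in layer $\ell=\lfloor t/\delta\rfloor$. We use three standard properties of the random-cluster representation [21]:

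- For even $|A|$, $\langle s_A\rangle$ is the probability that every cluster contains an even number of points of $A$.
- Conditioning on some edges leaves a random-cluster measure on the others, with the induced boundary wiring.
- Additional wiring makes the set of open edges stochastically larger.

Let $[l,l']$ denote the vertical edges between layers $l$ and $l'$, together with the horizontal edges of layers $l+1,\dots,l'$. Consider $[0,kM]$ with a free top, and with its bottom wired according to a partition $\pi$ of the sites. Let $\pi_l$ be the partition of layer $l$ induced by $\pi$ and the open edges in $[0,l]$.

Then $\pi_0,\pi_M,\dots,\pi_{kM}$ is a Markov chain. Its kernels depend on the step but not on the starting partition. We claim that every row of every kernel lies within total-variation distance $D$ of the fully wired row. Since $k$ is arbitrary, it suffices to treat the first step.

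For a partition $\alpha$ of layer $\ell$, let $\phi_\alpha$ and $\bar\phi_\alpha$ be the measures on $[\ell,kM]$ and $[\ell,M]$, both with bottom wiring $\alpha$ and a free top. Let $U$ be the configuration on $[\ell,M]$, and let $\nu(\alpha,U)$ count the pairs in layer $\ell$ connected by $\alpha$ and $U$. The function

$$R(\alpha)=\bar\phi_\alpha[\nu(\alpha,U)]$$

increases when $\alpha$ is made coarser.

Suppose $\alpha'$ is coarser than $\alpha$. Let $\mathcal G$ be the increasing event that $\alpha$ and $U$ connect each block of $\alpha'$ internally. On $\mathcal G$, the two wirings produce the same clusters, hence the same weights and the same $\pi_M$. The laws of $\pi_M$ under $\phi_\alpha$ and $\phi_{\alpha'}$ therefore differ by at most

$$\begin{aligned}\max\{\phi_\alpha(\mathcal G^c),\phi_{\alpha'}(\mathcal G^c)\}&\le\bar\phi_\alpha(\mathcal G^c)\\&\le\bar\phi_\alpha[\nu(\alpha',U)-\nu(\alpha,U)]\le R(\alpha')-R(\alpha).\end{aligned}\tag{S6}$$

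Now couple monotonically the measure with bottom wiring $\pi$ and the measure with a fully wired bottom. They induce partitions $\alpha$ and $\alpha'$ of layer $\ell$, with $\alpha'$ coarser.

On $[0,M]$, the first measure dominates the free measure, under which $R$ has mean exactly $\sum_{i<j}G^0_{ij}$. So $\mathbb E R(\alpha)\ge\sum_{i<j}G^0_{ij}$. The second is dominated by the measure with layers $0$ and $M$ wired together. Under that measure, $R(\alpha')$ is at most the expected number of connected pairs given the edges in $[0,\ell]$. So $\mathbb ER(\alpha')\le\sum_{i<j}G^1_{ij}$. Averaging Eq. (S6) proves the claim.

Any two rows thus differ by at most $2D$. The laws of $\pi_{kM}$ for two starting partitions then differ by at most $(2D)^k$.

To extract the gap, let $|\pi\rangle$ be the sum of the $\sigma^z$ configurations that are constant on the blocks of $\pi$. These vectors span the even sector; partitions with at most two blocks already do so. In that sector $T$ is similar to a positive definite matrix. Let $\Lambda_0>\Lambda_2>0$ be its two largest eigenvalues there, with left eigenvectors $\chi_0$ and $\chi_2$.

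The vector $\langle\chi_2|$ is a linear combination of the vectors $\langle+|\prod_{i\in A}\sigma^z_i$ with $|A|$ even. Hence

$$\frac{\langle\chi_2|T^{kM}|\pi\rangle}{\langle+|T^{kM}|\pi\rangle}=\Big(\frac{\Lambda_2}{\Lambda_0}\Big)^{kM}\Big[c\,\frac{\langle\chi_2|\pi\rangle}{\langle\chi_0|\pi\rangle}+o(1)\Big]\qquad(k\to\infty)$$

is the mean of a fixed function of $\pi_{kM}$, and varies with $\pi$ by $O((2D)^k)$. The constant $c\neq0$ is independent of $\pi$. The ratio in brackets is not constant in $\pi$, because the $|\pi\rangle$ span the sector. Therefore $(\Lambda_2/\Lambda_0)^M\le2D$, and $M\to\infty$ gives Eq. (S5).

## IV. A Covariance Inequality

Consider any finite zero-field classical ferromagnet with couplings $K_e>0$, allowing parallel edges. Fix two vertices $x\ne y$. For an edge $e=uv$, put

$$p_e=\cosh^{-2}K_e,\qquad C_e=\langle s_xs_ys_us_v\rangle-\langle s_xs_y\rangle\langle s_us_v\rangle .$$

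We prove that

$$\sum_ep_e(1-p_e)\,(C_e/p_e)^8\le16.\tag{S7}$$

We use random currents [22]. A current $n$ assigns a nonnegative integer to each edge and has weight $w(n)=\prod_eK_e^{n_e}/n_e!$. Its sources $\partial n$ are the vertices at which the total current is odd. With $Z=\sum_{\partial n=\emptyset}w(n)$, define

$$W_A(\mathcal B)=Z^{-2}\sum_{\partial n_1=A,\ \partial n_2=\emptyset}w(n_1)w(n_2)\,\mathbf 1_{\mathcal B}.$$

Repeated vertices in $A$ cancel in pairs. An edge is open if $n_1+n_2>0$ on it, and $\leftrightarrow$ denotes connection by open edges. The measure $W_A$ has total mass $\langle s_A\rangle$, so $W_\emptyset$ is a probability measure.

The switching lemma states that $W_A(u\leftrightarrow v)=\langle s_As_us_v\rangle\langle s_us_v\rangle$. Consequently,

$$C_e=W_{xyuv}(u\not\leftrightarrow v)=W_{xyuv}(\mathcal B)+W_{xyuv}(\mathcal B'),\tag{S8}$$

where $\mathcal B=\{x\leftrightarrow u,\ y\leftrightarrow v,\ u\not\leftrightarrow v\}$ and $\mathcal B'$ has $x$ and $y$ exchanged. The second equality holds because each cluster contains an even number of sources.

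Let primes on $Z$ and on expectations refer to the graph without $e$. Since $Z/Z'=\cosh K_e+\langle s_us_v\rangle'\sinh K_e$, every $A$ satisfies

$$W_A(u\not\leftrightarrow v)\le W_A(e\text{ closed})=(Z'/Z)^2\langle s_A\rangle'\le p_e.\tag{S9}$$

We now remove the sources in Eq. (S8), one pair at a time. Condition on the cluster $\mathcal C$ of $v$, which on $\mathcal B$ contains $y$ but neither $x$ nor $u$. Let $g_{\mathcal C}$ be the correlation $\langle s_xs_u\rangle$ in the graph with $\mathcal C$ deleted, and let $\omega_{\mathcal C}$ be the $W_{yv}$-weight of $\mathcal C$. Summing the currents outside $\mathcal C$, and using the switching lemma there for the second identity, gives

$$W_{xyuv}(\mathcal B)=\sum_{\mathcal C}\omega_{\mathcal C}\,g_{\mathcal C},\qquad W_{yv}(\mathcal B)=\sum_{\mathcal C}\omega_{\mathcal C}\,g_{\mathcal C}^2 .$$

By Eq. (S9), $\sum_{\mathcal C}\omega_{\mathcal C}\le p_e$. The Cauchy–Schwarz inequality then gives $W_{xyuv}(\mathcal B)^2\le p_eW_{yv}(\mathcal B)$.

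Next condition on the cluster of $u$, with its $W_\emptyset$-weight, and use the correlation $\langle s_ys_v\rangle$ outside it. The same argument gives $W_{yv}(\mathcal B)^2\le p_eW_\emptyset(\mathcal B)$. Thus $W_{xyuv}(\mathcal B)^4\le p_e^3W_\emptyset(\mathcal B)$, and likewise for $\mathcal B'$. By Eq. (S8),

$$C_e^4\le8p_e^3P_e,\qquad P_e=W_\emptyset(\mathcal B)+W_\emptyset(\mathcal B').\tag{S10}$$

Here $P_e$ is the probability that $x$ and $y$ are disconnected but would be connected if $e$ were opened.

It remains to bound the $P_e$. Under $W_\emptyset$, condition on the parities of both currents on all edges. The edges on which both currents are even are then closed independently, with probabilities $p_e$. All other edges are open. The variables

$$\xi_e=\mathbf 1(e\text{ closed})-p_e\,\mathbf 1(\text{both currents are even on }e)$$

are therefore centered and mutually orthogonal, with $\mathbb E\xi_e^2\le p_e(1-p_e)$. Averaging over the state of $e$ gives

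$$\mathbb E[\xi_e\mathbf 1(x\not\leftrightarrow y)]=(1-p_e)P_e .$$

An indicator has variance at most $1/4$, so Bessel's inequality gives $\sum_e(1-p_e)P_e^2/p_e\le1/4$. By Eq. (S10), $(C_e/p_e)^8\le64P_e^2/p_e^2$. This proves Eq. (S7).

## V. Lower Bound on the Gap

For even observables, the plus boundary condition amounts to identifying all $2N$ boundary vertices. Starting from the free boundary condition, perform these identifications one at a time. Each intermediate model is a zero-field ferromagnet.

Identifying $x$ with $y$ inserts the factor $1+s_xs_y$. This raises $\langle s_us_v\rangle$ by $C_e/(1+\langle s_xs_y\rangle)\le C_e$. Equation (S7) and Minkowski's inequality therefore give

$$\sum_{e=uv\ \rm vertical}p_e(1-p_e)\Big[\frac{\langle s_us_v\rangle^1-\langle s_us_v\rangle^0}{p_e}\Big]^8\le16\,(2N)^8 .$$

On a vertical edge at site $i$ and time $t$, we have $p_e=4\delta\Gamma+O(\delta^2)$. Inserting $s_us_v$ replaces $e^{\delta\Gamma\sigma_i^x}$ by $e^{-\delta\Gamma\sigma_i^x}$, so

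$$\langle s_us_v\rangle^\kappa=1-2\delta\Gamma\langle\sigma_i^x\rangle^\kappa_t+o(\delta)$$

uniformly in $t$. With $\eta_i(t)=\langle\sigma_i^x\rangle^0_t-\langle\sigma_i^x\rangle^1_t$, the limit $M\to\infty$ reads

$$\Gamma\int_0^\beta\sum_i\eta_i(t)^8\,dt\le4\,(4N)^8 .$$

Choose $t$ at which the integrand does not exceed its average. Hölder's inequality and $4^{9/8}<5$ give

$$\Gamma\sum_i\eta_i(t)\le5\,(N^{15}\Gamma^7/\beta)^{1/8}.\tag{S11}$$

At this time, the difference in bond energy is

$$\mathcal E\equiv\sum_{i<j}J_{ij}(G^1_{ij}-G^0_{ij})=\langle H\rangle^0_t-\langle H\rangle^1_t+\Gamma\sum_i\eta_i(t).$$

The function $\beta\mapsto\ln\langle+|e^{-\beta(H-E_0)}|+\rangle$ is convex and vanishes at $0$. It is at least $-N\ln2$, because positivity of $\psi_0$ implies $\langle+|\psi_0\rangle\ge2^{-N/2}$. Its derivative is thus at least $-N/\beta$, which means $\langle H\rangle_t^0\le E_0+N/\beta$. Since $\langle H\rangle^1_t\ge E_0$,

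$$\mathcal E\le N/\beta+5\,(N^{15}\Gamma^7/\beta)^{1/8}.\tag{S12}$$

We pass from bonds to arbitrary pairs following Lebowitz [13]. Apply Ginibre's inequality with $s_A=s_is_j$ and $s_B=s_is_k$, and again with the two exchanged. This yields

$$|G^1_{ij}G^0_{ik}-G^0_{ij}G^1_{ik}|\le G^1_{jk}-G^0_{jk}.$$

Dividing by $G^1_{ij}G^1_{ik}$ and using Eq. (S4),

$$\Big|\frac{G^0_{ij}}{G^1_{ij}}-\frac{G^0_{ik}}{G^1_{ik}}\Big|\le b^{-4}e^{4\beta\epsilon}\,(G^1_{jk}-G^0_{jk}).$$

The ratio $G^0_{ij}/G^1_{ij}$ equals $1$ at $j=i$. Summing along a simple path of links, and using $G^1_{ij}\le1$, gives

$$G^1_{ij}-G^0_{ij}\le b^{-4}e^{4\beta\epsilon}\,\mathcal E$$

for every pair. We combine this with Eqs. (S1), (S5) and (S12) to obtain, for all $\beta>0$,

$$e^{-5\beta\Delta}\le N^2b^{-4}\Big[N/\beta+5\,(N^{15}\Gamma^7/\beta)^{1/8}\Big].\tag{S13}$$

For $\Gamma\le2z$, take $\beta=18^8(2z)^7N^{31}b^{-32}$. The right side is then at most $1/18+5/18<1/e$, so $\Delta\ge1/(5\beta)$. Since $5\cdot2^7\cdot18^8<10^{13}$, this proves Eq. (4). Equations (S2) and (S3) now give

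$$\Delta\ge\gamma\max\{1,\Gamma/(2z)\}\qquad\text{for all }\Gamma\ge0,\tag{S14}$$

which proves Theorem 1.

## VI. Time-Rescaled Dynamics

If $|\psi(t)\rangle$ solves the reference Schrödinger equation, the chain rule shows that $|\psi[f(t)]\rangle$ solves the one generated by Eq. (1) [4]. Since $f(\tau)=t_f$, it suffices to bound the error of the reference protocol.

Equation (5) equals $\lambda H_\Gamma$ with $\Gamma=(1-\lambda)h/\lambda$. By Eq. (S14) and continuity at $\lambda=0$, its even-sector gap is at least

$$\gamma\max\Big\{\lambda,\frac{(1-\lambda)h}{2z}\Big\}\ge g\equiv\frac{\gamma h}{h+2z}.$$

Let primes now denote derivatives with respect to $t/t_f$. For a nondegenerate ground state with gap at least $g$, and with $H'=0$ at both ends, Theorem 3 of Ref. [23] gives

$$\sqrt{1-\mathcal F}\le\frac1{t_f}\Big[\frac{\max\|H''\|}{g^2}+\frac{7\max\|H'\|^2}{g^3}\Big].$$

We apply it within the even sector. The schedule is the function $\theta\mapsto\sin^2(\pi\theta/2)$ composed with itself. Hence $\lambda'$ vanishes at both ends, $|\lambda'|\le\pi^2/4$ and $|\lambda''|\le20$.

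Moreover, $\|\partial_\lambda H\|\le Q\equiv N(h+2z)$ and $g\le Q$. The bracket is thus at most

$$20Q/g^2+43Q^2/g^3\le63Q^2/g^3 .$$

Substituting $t_f=a\tau$ proves Theorem 2.

## VII. Dependence on Inhomogeneity

Take an open chain of $N=3r+1$ spins, with $r\ge2$ and $\Gamma=q\ge2$. Give the first and last $r$ bonds strength $q^2$, and the middle $r$ bonds strength $1$. Then $z=2q^2\le q^3$ and $\rho\le3r$.

The quasiparticle energies are twice the singular values of the bidiagonal matrix $L$ defined by $(Lv)_i=\Gamma v_i+J_{i,i+1}v_{i+1}$, with $v_{N+1}=0$ [24]. The even-sector gap is the sum of the two smallest energies.

Set $v_1=1$ and $v_{i+1}=-\Gamma v_i/J_{i,i+1}$ for $i<N$. Then $|v_{2r+1}|=1$ and $|v_{r+1}|=|v_N|=q^{-r}$. Split $v$ into its restrictions to $i\le r+1$ and $i>r+1$. These two vectors are orthogonal and have norm at least $1$. Their images under $L$ have norms $q^{1-r}$ and $\sqrt2\,q^{1-r}$.

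Two singular values are therefore at most $\sqrt3\,q^{1-r}$, so $\Delta\le7q^{1-r}$. For large $r$ this is at most $z^{-c\rho}$, with an absolute constant $c>0$. The exponential dependence on $\rho$ in Theorem 1 cannot be removed.
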